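\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bfB}{{\mathbf B}}
\newcommand{\bfD}{{\mathbf D}}
\newcommand{\bfM}{{\mathbf M}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\uzeta}{\underline{\zeta}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

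\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{assumption}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{nota}[theo]{Notations}
\numberwithin{equation}{section}

\title{Amplification of pulses without Nash--Moser iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coulombel and Williams proved that, in a weakly stable semilinear hyperbolic boundary value problem,
pulse data of amplitude $\eps^2$ and wavelength $\eps$ produce a solution of amplitude $\eps$, which
exists on a fixed time interval and is described by geometric optics. Their proof uses a singular
pseudodifferential calculus, tame estimates, a Nash--Moser iteration and moment-zero approximations.
We give a short proof that uses none of these. The linear estimate comes from Cramer's rule and one
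elementary commutator bound. The derivative it loses is recovered by differentiating the nonlinear
equation, and existence follows from Schauder's theorem. A single damped corrector suffices for the
error analysis. The proof needs less regularity of the data and improves the relative error to
$O(\eps)$, which is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

This paper gives a simpler proof of the theorem of Coulombel and Williams \cite{CW2} on the
amplification of pulses by a weakly stable boundary. Write $x=(x',x_d)=(t,y,x_d)\in\R^{d+1}$ and
$\partial_0=\partial_t$. The problem, posed in $x_d\ge0$ for an $\R^N$-valued unknown $v$, is
\[
\partial_tv+\sum_{j=1}^dB_j\partial_jv+f_0(v)=0,\qquad
\phi(v)|_{x_d=0}=\eps^2G\Big(x',\frac{\beta\cdot x'}{\eps}\Big),\qquad v=0\text{ in }t<0.
\]
The $B_j$ are constant real matrices and $B_d$ is invertible. The maps $f_0:\R^N\to\R^N$ and
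$\phi:\R^N\to\R^p$ are smooth and vanish at $0$. The real profile $G(x',\theta)$ decays in $\theta\in\R$,
and the uniform Lopatinskii condition fails at the frequency $\beta$. Put
\[
A_0=B_d^{-1},\quad A_j=B_d^{-1}B_j,\quad \tilde L(\partial)=\partial_d+\sum_{j=0}^{d-1}A_j\partial_j,
\]
and write $B_d^{-1}f_0(v)=D(v)v$, $\phi(v)=\psi(v)v$. Then $u=v/\eps$ satisfies
\begin{equation}\label{pb}
\begin{split}
&\tilde L(\partial)u+D(\eps u)u=0,\\
&\psi(\eps u)u=\eps\,G(x',\beta\cdot x'/\eps)\ \text{ on }x_d=0,\\
&u=0\ \text{ in }t<0.
\end{split}
\end{equation}
One wants to show that $u$ exists on a time interval independent of $\eps$, and that it is close to a
sum of incoming pulses of size $O(1)$, although the data have size $O(\eps)$.

Amplification of this kind was first found formally, for shocks and vortex sheets \cite{MR,AM}. It was
justified for linear wavetrains in \cite{CG}, for semilinear wavetrains in \cite{CGW2}, and for
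semilinear pulses in \cite{CW2}. The proof in \cite{CW2}, the only one we know for pulses, rests on
three other papers. It takes a singular pseudodifferential calculus from \cite{CGW1}, tame linear
estimates and a Nash--Moser scheme from \cite{CGW2}, and estimates of interaction integrals from
\cite{CW1}. We use no result from any of these papers. Apart from textbook analysis, the only result
we quote is the constant coefficient theory of Kreiss and M\'etivier, stated in
Proposition~\ref{kreiss}. The ideas that replace the earlier machinery, and their antecedents, are
described in sections \ref{introexact}--\ref{introerror}.

\subsection{Assumptions}

The hypotheses are those of \cite{CW2}.

\begin{assumption}\label{A1}
For $\xi\in\R^d\setminus0$ the matrix $\sum_{j=1}^d\xi_jB_j$ is diagonalizable. Its distinct eigenvalues
$\lambda_1(\xi)<\dots<\lambda_q(\xi)$ are real, analytic and homogeneous of degree one, with constant
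multiplicities $\nu_1,\dots,\nu_q$.
\end{assumption}

\begin{assumption}\label{A2}
The invertible matrix $B_d$ has $p$ positive eigenvalues counted with multiplicity, $1\le p\le N-1$, and
the $p\times N$ matrix $B:=\psi(0)$ has rank $p$.
\end{assumption}

Let $\Xi$ be the set of nonzero $\zeta=(\tau-i\gamma,\eta)\in\C\times\R^{d-1}$ with $\gamma\ge0$, and let
$\Sigma$ be its intersection with the unit sphere. Set
\[
\cA(\zeta):=-i\Big((\tau-i\gamma)A_0+\sum_{j=1}^{d-1}\eta_jA_j\Big).
\]
The \emph{hyperbolic region} $\cH$ consists of the real $\zeta\in\Xi$ at which $\cA(\zeta)$ is diagonalizable
with imaginary spectrum. We write $\|\cdot\|$ for the norm of $L^2(\R_+)$. The estimate below is the one
given by Kreiss' symmetrizer, whose construction is local in $\zeta$; see also \cite[Chapter 5]{BS}.

\begin{prop}[\cite{K,Met}]\label{kreiss}
Under Assumptions \ref{A1} and \ref{A2}, $\cA(\zeta)$ has no imaginary eigenvalue when $\gamma>0$. Its stable
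subspace $\E^s(\zeta)$ has dimension $p$ and extends continuously to $\Xi$. If $\uzeta\in\Sigma$ and
$\ker B\cap\E^s(\uzeta)=\{0\}$, there is $C$ such that
\begin{equation}\label{K1}
\gamma^{1/2}\|w\|+|w(0)|\le C\big(\gamma^{-1/2}\|w'-\cA(\zeta)w\|+|Bw(0)|\big)
\end{equation}
for all $w\in H^1(\R_+;\C^N)$ and all $\zeta$ with $\gamma>0$ in a conic neighborhood of $\uzeta$.
\end{prop}

The next assumption defines the WR class of \cite{BRSZ}.

\begin{assumption}\label{A3}
The set $\Upsilon_0:=\{\zeta\in\Sigma:\ker B\cap\E^s(\zeta)\ne\{0\}\}$ contains $\beta$ and is contained in $\cH$.
Near each of its points in $\Sigma$ there are a smooth basis $E_1,\dots,E_p$ of $\E^s$, a smooth invertible
matrix $P$, and a smooth real function $\varsigma$ such that
\begin{equation}\label{WR}
B\,\big(E_1(\zeta)\ \cdots\ E_p(\zeta)\big)=P(\zeta)\,{\rm diag}\big(\gamma+i\varsigma(\zeta),1,\dots,1\big).
\end{equation}
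\end{assumption}

For nonlinear boundary conditions, \cite{CW2} imposes a stronger form of this assumption, which asks
for the same structure for a family of boundary matrices near $B$. We need it only for $B$.

The set $\Upsilon_0$ is compact. The following standard lemma describes $\cA$ near it; the proof is recalled
in Appendix~\ref{appA}.

\begin{lem}\label{diag}
In a conic neighborhood of a point of $\cH$ one has $\cA(\zeta)=\sum_ji\omega_j(\zeta)\Pi_j(\zeta)$, with distinct
$\omega_j$ and complementary projectors $\Pi_j$. These are analytic in $(\tau-i\gamma,\eta)$, homogeneous of
degree $1$ and $0$ respectively, and real when $\gamma=0$. Each index $j$ is either
\begin{itemize}
\item \emph{incoming}: $\partial_\tau\omega_j<0$ at real points, and $\re(i\omega_j)\le-c\gamma$; or
\item \emph{outgoing}: $\partial_\tau\omega_j>0$ at real points, and $\re(i\omega_j)\ge c\gamma$,
\end{itemize}
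where $c>0$. The space $\E^s(\zeta)$ is the range of the sum of the incoming projectors.
\end{lem}

At $\zeta=\beta$ we write $\omega_m=\omega_m(\beta)$ and $P_m=\Pi_m(\beta)$, and $\cI$ denotes the set of incoming
indices. Define
\[
L_m:=\omega_mI+\sum_{j=0}^{d-1}\beta_jA_j=\sum_l(\omega_m-\omega_l)P_l,\qquad
R_m:=\sum_{l\ne m}\frac{P_l}{\omega_m-\omega_l},
\]
so that $L_mR_m=R_mL_m=I-P_m$. By \eqref{WR} and Lemma~\ref{diag} there are nonzero real vectors $e$ and $b$
with
\[
\ker B\cap\E^s(\beta)=\C e,\qquad B\,\E^s(\beta)=\{z\in\C^p:b\cdot z=0\}.
\]
We put $e_m=P_me$, so that $e=\sum_{m\in\cI}e_m$.

\subsection{Main results}

As in \cite{JMR,W1,CW2}, the solution is sought in the form $u_\eps(x)=U_\eps(x,\beta\cdot x'/\eps)$, where
$U_\eps(x,\theta)$ solves the \emph{singular system}
\begin{equation}\label{sing}
\begin{split}
&\partial_dU+\sum_{j=0}^{d-1}A_j\Big(\partial_j+\frac{\beta_j}{\eps}\partial_\theta\Big)U+D(\eps U)U=0,\\
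&\psi(\eps U)U=\eps\,G\ \text{ on }x_d=0,\\
&U=0\ \text{ in }t<0.
\end{split}
\end{equation}
Let $\Omega=\{(x,\theta)\in\R^{d+2}:x_d\ge0\}$, let $b\Omega$ be its boundary, and let $\Omega_T$, $b\Omega_T$ be
their parts in $t<T$. Set
\[
E^s_T:=C_b(\overline\R_+;H^s(b\Omega_T))\cap L^2(\R_+;H^{s+1}(b\Omega_T)).
\]
The space $\Gamma^s_T$ consists of the functions $w$ that vanish in $t<0$ and satisfy
$\theta^j\partial_{x,\theta}^\alpha w\in L^2(\Omega_T)$ for $j+|\alpha|\le s$. Its analogue on $b\Omega_T$ is $b\Gamma^s_T$.

\begin{theo}\label{main}
Make Assumptions \ref{A1}, \ref{A2} and \ref{A3}. Fix $T>0$ and an integer $a\ge d+8$. There are $\fg_0>0$
and $C$ such that, if $G\in b\Gamma^{a+2}_T$ has norm $\fg\le\fg_0$, the following hold for all $\eps\in(0,1]$.

{\rm(a)} The system \eqref{sing} has exactly one solution $U_\eps\in E^{a-1}_T$. It satisfies
$|U_\eps|_{E^a_T}\le C\fg$, and $u_\eps(x)=U_\eps(x,\beta\cdot x'/\eps)$ is a $C^1$ solution of \eqref{pb} in $t\le T$.

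{\rm(b)} There are profiles $\sigma_m=P_m\sigma_m\in\Gamma^{a+1}_T$, $m\in\cI$, independent of $\eps$ and with
$\int_\R\sigma_m\,d\theta=0$, such that
\[
|U_\eps-\cU^0_\eps|_{E^{a-5}_T}\le C\eps,\qquad\text{where }\
\cU^0_\eps(x,\theta):=\sum_{m\in\cI}\sigma_m\Big(x,\theta+\frac{\omega_mx_d}{\eps}\Big).
\]
In particular, $u^{app}_\eps(x):=\cU^0_\eps(x,\beta\cdot x'/\eps)$ satisfies
\[
|u_\eps-u_\eps^{app}|_{L^\infty}\le C\eps\quad\text{on }(-\infty,T]\times\overline\R{}^d_+.
\]
\end{theo}

The profiles are those of \cite{CW2}. Their traces are $\fa\,e_m$, where $\fa$ solves the Burgers equation
\eqref{burgers} on the boundary, and they are transported into the interior along the incoming rays.
The scalar profiles $\sigma_{m,k}$ of \cite{CW2} are the coordinates of $\sigma_m$ in a basis of the range of $P_m$.

\begin{rem}
a) Theorem~\ref{main} contains the main theorem of \cite{CW2}. There $a\ge a_0+3d+6\ge d+8$, where
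$a_0=[\frac{d+1}2]$ and $[r]$ is the least integer above $r$. The datum is small in $b\Gamma^{a+2}_T$ and is also
required to lie in $b\Gamma^{2a-a_0}_T$. The rate is $\eps^{1/(2M_1+3)}$ with $M_1=[\frac d2+3]$.

b) The rate $\eps$ cannot be improved. If $\psi\equiv B$, then $B(u_\eps-u^{app}_\eps)=\eps G(x',\beta\cdot x'/\eps)$ on the
boundary. The supremum of the right side is at least $c\eps$ for small $\eps$ as soon as $G$ is nonzero at
one point with $\beta\cdot x'=0$ and $t<T$.
\end{rem}

\subsection{Exact solutions and singular systems}\label{introexact}

With $D_0=D(0)$, write
\[
D(\eps u)u=D_0u+\eps Q_\eps(u),\qquad\psi(\eps u)u=Bu+\eps q_\eps(u).
\]
The maps $Q_\eps$, $q_\eps$ are smooth in $(\eps,u)\in[0,1]\times\R^N$ and vanish to second order at $u=0$. The maps
$Q_0$, $q_0$ are quadratic. Set
\[
\cP:=\tilde L(\partial)+D_0,\qquad\bL_\eps:=\cP+\frac1\eps\sum_{j=0}^{d-1}\beta_jA_j\partial_\theta.
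\]
It is convenient to work on the whole time axis. Extend $G$ to $t>T$ by a higher order reflection followed by a
cutoff; this multiplies its norm by at most a constant. Fix $\kappa\in C_c^\infty((-1,T+1))$ equal to $1$ on $[0,T]$.
We shall solve
\begin{equation}\label{glob}
\bL_\eps U+\eps\kappa(t)Q_\eps(U)=0,\qquad BU+\eps\kappa(t)q_\eps(U)=\eps G\ \text{ on }x_d=0.
\end{equation}

\begin{nota}\label{nota}
(a) $Z$ stands for the tangential derivatives $\partial_t,\partial_y,\partial_\theta$. For $\gamma\ge1$,
\begin{gather*}
\la u\ra_s^2:=\sum_{|\alpha|\le s}\|e^{-\gamma t}Z^\alpha u\|^2_{L^2(b\Omega)},\qquad
|u|_s^2:=\int_0^\infty\la u(x_d)\ra_s^2\,dx_d,\\
|u|_{E^s}:=|u|_{s+1}+\sup_{x_d\ge0}\la u(x_d)\ra_s,\qquad
\|u\|_{\cX^s}:=|u|_s+\la u\ra_s+|\bL_\eps u|_{s-1}.
\end{gather*}
For $u$ defined on $\Omega$, $\la u\ra_s$ is the norm of the trace on $x_d=0$. The space $\cX^s$, $s\ge1$, is a Hilbert
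space up to equivalence of norms. The spaces $\Gamma^s$, $b\Gamma^s$ are defined like $\Gamma^s_T$, $b\Gamma^s_T$, on
all of $\Omega$, $b\Omega$ and with the weight $e^{-\gamma t}$. The norms of $H^s$ and $L^\infty$ carry no weight.

(b) $\hat u(\xi',k)$ is the Fourier transform of $e^{-\gamma t}u$ in $(x',\theta)$. To $(\xi',k)$ we associate
\[
\zeta=(\tau-i\gamma,\eta),\qquad(\tau,\eta):=\xi'+k\beta/\eps,\qquad\Lambda:=|\zeta|.
\]
A function $m(\zeta,k)$ is identified with the multiplier $\hat u\mapsto m\hat u$. Thus $\bL_\eps=\partial_d-\cA+D_0$, and
\begin{equation}\label{Lam}
\la\Lambda w\ra_s\le C\big(\la w\ra_{s+1}+\eps^{-1}\la\partial_\theta w\ra_s\big),\qquad
\eps\la\Lambda w\ra_s\le C\la w\ra_{s+1}.
\end{equation}

(c) Constants never depend on $\eps\in(0,1]$. Outside section~\ref{secL2}, $\gamma$ is a fixed large number, chosen in
section~\ref{secHs}, and constants may depend on $\gamma$ and $T$. We always assume $\fg\le1$.

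(d) Nonlinear terms always carry a cutoff $\rho$, bounded with all its derivatives and supported in $-1\le t\le T+1$,
where the weight plays no role. So the usual product and composition estimates apply. If $s>\frac{d+1}2$, $\Phi$ is
smooth with $\Phi(0)=0$, and $u,v$ stay in a bounded subset of $E^s$, then
$|\rho(\Phi(u)-\Phi(v))|_{E^s}\le C|u-v|_{E^s}$. If also $\Phi'(0)=0$, then $|\rho\Phi(u)|_{E^s}\le C|u|^2_{E^s}$. The same
holds on the boundary for $\la\cdot\ra_s$.
\end{nota}

Two observations make the solution of \eqref{glob} short.

The first concerns the linearized problem. Its principal part has constant coefficients, and its Lopatinskii
determinant is a \emph{polynomial} in the entries of the boundary matrix. Hence only products of functions and
Fourier multipliers occur, and the only calculus needed is Young's inequality for the commutator with a Lipschitz
multiplier. Cramer's rule reduces the boundary condition to a scalar equation. Its symbol is real at $\gamma=0$, so
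taking an imaginary part gives the estimate. This reality is the property on which \cite{BRSZ} is based. The form of
the estimate, and the decoupling of modes up to smoother terms, come from \cite{C} and were adapted to singular
systems in \cite{CGW2}. See \cite{Cor} for another approach to WR estimates.

The second observation is that the estimate loses one factor $\Lambda$, which by \eqref{Lam} costs one ordinary
derivative on terms of size $\eps$. It therefore controls $s$ derivatives of the solution when the coefficients have
$s+1$. Since $ZU$ solves the linearized problem, with coefficients depending only on $U$, we control $s+1$ derivatives
of $U$ in terms of $s+1$ derivatives of $U$, and the nonlinear estimate closes. Differentiating an equation to recover
a derivative is classical. It was used for a weakly stable boundary problem in elasticity in \cite{ST}, and for the
corresponding singular system in \cite{CW3}.

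\subsection{Derivation of the profile equations}

For a function $F(x,\theta,\xi_d)$ let $[F]_\eps(x,\theta):=F(x,\theta,x_d/\eps)$. Then
\begin{equation}\label{fast}
\bL_\eps[F]_\eps=[\eps^{-1}\cL F+\cP F]_\eps,\qquad\cL:=\partial_{\xi_d}-\sum_l\omega_lP_l\,\partial_\theta.
\end{equation}
On functions of $(x,\theta_m)$, where $\theta_m:=\theta+\omega_m\xi_d$, the operator $\cL$ acts as $L_m\partial_\theta$. We take
\[
\cU^0=\sum_{m\in\cI}\sigma_m(x,\theta_m),\qquad\cU^1=\sum_{m\in\cI}\mu_m(x,\theta_m),
\]
and impose, for $m\in\cI$,
\begin{equation}\label{prof}
\begin{split}
&(a)\ \ \sigma_m=P_m\sigma_m,\qquad L_m\partial_\theta\mu_m+\cP\sigma_m=0,\\
&(b)\ \ P_mF_m=0,\quad\text{where }F_m:=\cP\mu_m+\kappa Q_0(\sigma_m),\\
&(c)\ \ B\cU^0=0,\qquad B\cU^1+\kappa q_0(\cU^0)=G\quad\text{on }x_d=\xi_d=0.
\end{split}
\end{equation}
Let $Q_0(\cdot,\cdot)$ be the symmetric bilinear form of $Q_0$. By \eqref{fast} and \eqref{prof}(a),
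\begin{equation}\label{res1}
\bL_\eps[\cU^0+\eps\cU^1]_\eps+\eps\kappa Q_0(\cU^0_\eps)=\eps[F]_\eps,\qquad
F:=\sum_{m\in\cI}F_m(x,\theta_m)+F_{\rm int},
\end{equation}
where
\[
F_{\rm int}:=\kappa\sum_{l,m\in\cI,\ l\ne m}Q_0\big(\sigma_l(x,\theta_l),\sigma_m(x,\theta_m)\big).
\]
Section~\ref{profiles} solves \eqref{prof}, following \cite{CG,CW2}, directly for $N\times N$ systems.

\subsection{Error analysis}\label{introerror}

The residual $\eps[F]_\eps$ is too large, because $\Lambda$ costs a factor $1/\eps$. Removing it means solving
$\cL\,\cU^2=-F$, and $\cU^2$ need not decay in $\theta$. In \cite{CW2}, following \cite{AR}, the low frequencies of the
profiles are cut off at a scale that is then optimized. We instead invert $\cL-\eps$. The resulting corrector may
have size $1/\eps$, but its $\theta$-derivative is bounded. By the first inequality in \eqref{Lam}, only
$\theta$-derivatives are amplified, so nothing is lost. For this it matters that the terms $f/\eps$ and $g/\eps$, present
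in the linear estimate of \cite{CW2}, are absent from \eqref{L2} below.

The interaction term $F_{\rm int}$ is a boundary layer, integrable in $\xi_d$. This localization is also used in
\cite{W2}, where the rate $\sqrt\eps$ is obtained for uniformly stable problems by conormal methods.

\section{Analysis of profile equations}\label{profiles}

In this section $\gamma$ is any number larger than a threshold determined by the $A_j$, $B$ and $D_0$. All functions
vanish in $t<0$.

\subsection{The boundary amplitude}

Part (a) of the next lemma goes back to \cite{L}, and part (b) is in \cite{CG}.

\begin{lem}\label{alg}
{\rm(a)} $P_mA_jP_m=-\partial_{\zeta_j}\omega_m(\beta)P_m$ for $0\le j\le d-1$.

{\rm(b)} $b\cdot B\sum_{m\in\cI}R_mA_0e_m\ne0$.
\end{lem}

\begin{proof}
Differentiating $(\omega_m(\zeta)+\sum_j\zeta_jA_j)\Pi_m(\zeta)=0$ at $\beta$ gives
\[
(\partial_{\zeta_j}\omega_m+A_j)P_m+L_m\partial_{\zeta_j}\Pi_m=0.
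\]
Multiplication by $P_m$ on the left proves (a). Multiply instead by $R_m$, and use
$P_m(\partial_{\zeta_j}\Pi_m)P_m=0$, which holds because $\Pi_m$ is a projector. This gives
$(\partial_\tau\Pi_m)e_m=-R_mA_0e_m$. So $e(\zeta):=\sum_{m\in\cI}\Pi_m(\zeta)e_m\in\E^s(\zeta)$ satisfies
$e(\beta)=e$ and $\partial_\tau e(\beta)=-\sum_{m\in\cI}R_mA_0e_m$.

If (b) failed, we would have $B\partial_\tau e(\beta)=Be'$ for some $e'\in\E^s(\beta)$. For $\zeta=\beta-(i\gamma,0)$ and
$\gamma\downarrow0$, the vector
\[
w=e(\zeta)+i\gamma\sum_{m\in\cI}\Pi_m(\zeta)e'\in\E^s(\zeta)
\]
would then tend to $e$ and satisfy $Bw=O(\gamma^2)$. But \eqref{WR} gives $|Bw|\ge c\gamma|w|$.
\end{proof}

Normalize $b$ so that the number in (b) is $1$, and set
\[
X_{Lop}:=\sum_{j=0}^{d-1}\Big(b\cdot B\sum_{m\in\cI}R_mA_je_m\Big)\partial_j,\quad
c_1:=b\cdot B\sum_{m\in\cI}R_mD_0e_m,\quad c_2:=-b\cdot q_0(e).
\]
Thus $X_{Lop}$ is a constant real vector field whose $\partial_t$ coefficient is $1$.

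\begin{prop}\label{amp}
If $\fg$ is small, there are $\fa,\fA\in b\Gamma^{a+1}$, of norm at most $C\fg$, with $\fa=\partial_\theta\fA$ and
\begin{align}
&(X_{Lop}+c_1)\fa+c_2\kappa\,\partial_\theta(\fa^2)=-b\cdot\partial_\theta G,\label{burgers}\\
&(X_{Lop}+c_1)\fA+c_2\kappa\,\fa^2=-b\cdot G.\label{prim}
\end{align}
\end{prop}

\begin{proof}
\textbf{1.)} Let $v$ be small in $b\Gamma^{a+1}$. The equation
\[
(X_{Lop}+c_1+2c_2\kappa v\,\partial_\theta)w=h
\]
is solved along characteristics. If $\gamma\ge|c_1|+2$ and $|c_2\kappa\partial_\theta v|\le1$, integration by parts gives
$\la w\ra_0\le\la h\ra_0$.

Now commute the equation with $\theta^jZ^\alpha$, $j+|\alpha|\le a+1$. The commutator consists of multiples of
$j\kappa v\,\theta^{j-1}Z^\alpha w$ and of $\theta^jZ^{\alpha'}(\kappa v)Z^{\alpha''}w$, where $|\alpha'|,|\alpha''|\le|\alpha|$ and
$|\alpha'|+|\alpha''|\le|\alpha|+1$. In each product, estimate the factor with fewer derivatives in $L^\infty$ and put
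the weight on the other. The result is at most $C|v|_{b\Gamma^{a+1}}|w|_{b\Gamma^{a+1}}$, which can be absorbed. Hence
$|w|_{b\Gamma^{a+1}}\le C|h|_{b\Gamma^{a+1}}$.

\textbf{2.)} Take $h=-b\cdot\partial_\theta G$. The map $v\mapsto w$ preserves a ball of radius $C\fg$ in $b\Gamma^{a+1}$. This ball
is complete for $\la\cdot\ra_0$, and on it
\[
\la w_1-w_2\ra_0\le C\|\kappa\partial_\theta w_2\|_{L^\infty}\la v_1-v_2\ra_0\le C\fg\la v_1-v_2\ra_0 .
\]
The fixed point is $\fa$. Define $\fA$ by the linear equation \eqref{prim}, using step 1 with $v=0$. Then
$\partial_\theta\fA-\fa$ is annihilated by $X_{Lop}+c_1$ and vanishes in $t<0$, so it is zero.
\end{proof}

\subsection{The leading profile and the first corrector}

\begin{theo}\label{thprof}
If $\fg$ is small, the equations \eqref{prof} have a solution with $\int_\R\sigma_m\,d\theta=0$ and
\[
|\sigma_m|_{\Gamma^{a+1}}+|\mu_m|_{\Gamma^{a-1}}+|F_m|_{\Gamma^{a-2}}\le C\fg.
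\]
\end{theo}

\begin{proof}
\textbf{1.)} For $m\in\cI$ and $w=P_mw$, Lemma~\ref{alg}(a) gives
\[
P_m\cP w=\Big(\partial_d-\sum_{j=0}^{d-1}\partial_{\zeta_j}\omega_m(\beta)\,\partial_j+P_mD_0\Big)w,
\]
and the coefficient of $\partial_t$ is positive. So the problem
\begin{equation}\label{transp}
w=P_mw,\qquad P_m\cP w=P_mh,\qquad w|_{x_d=0}=P_mw_0
\end{equation}
has a unique solution, found along characteristics. For large $\gamma$, integration by parts gives
$|w|_0\le C(|h|_0+\la w_0\ra_0)$. The operators $\theta^jZ^\alpha$ commute with \eqref{transp}, and normal derivatives are
given by the equation. Hence $|w|_{\Gamma^s}\le C(|h|_{\Gamma^s}+|w_0|_{b\Gamma^s})$.

\textbf{2.)} Let $\sigma_m,\sigma_m^*\in\Gamma^{a+1}$ solve \eqref{transp} with $h=0$ and with $w_0=\fa e$ and $w_0=\fA e$
respectively. By uniqueness $\sigma_m=\partial_\theta\sigma_m^*$, so $\sigma_m$ has integral zero. On $x_d=\xi_d=0$ we have
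$\cU^0=\fa e\in\ker B$. We look for the corrector in the form
\[
\mu_m=\pi_m-R_m\cP\sigma_m^*,\qquad\pi_m=P_m\pi_m.
\]
Then $L_m\partial_\theta\mu_m=-(I-P_m)\cP\sigma_m=-\cP\sigma_m$, which is \eqref{prof}(a).

\textbf{3.)} Since $R_mP_m=0$, the term $R_m\cP\sigma_m^*$ contains no normal derivative. The second condition in
\eqref{prof}(c) therefore reads
\[
B\sum_{m\in\cI}\pi_m|_{x_d=0}=H:=G-\kappa\fa^2q_0(e)
+B\sum_{m\in\cI}R_m\Big(\sum_{j=0}^{d-1}\partial_j\fA\,A_j+\fA D_0\Big)e_m .
\]
Equation \eqref{prim} says exactly that $b\cdot H=0$. Applying a fixed real right inverse of
$B:\E^s(\beta)\to B\,\E^s(\beta)$, we get $H=Bw_0$ with $w_0\in b\Gamma^a$ valued in $\E^s(\beta)$. Let $\pi_m$ solve
\eqref{transp} with this $w_0$ and with
\[
h=\cP R_m\cP\sigma_m^*-\kappa Q_0(\sigma_m)\in\Gamma^{a-1}.
\]
Then \eqref{prof}(b) and (c) hold, and the bounds follow from step 1.
\end{proof}

\section{The exact solution of the singular system}\label{exact}

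To construct solutions we shall smooth the nonlinear terms by the multiplier
\[
J:=\exp\big(-\delta(\Lambda^2+k^2)\big),\qquad0\le\delta\le1.
\]
The linear problem to be studied is
\begin{equation}\label{lin}
\bL_\eps u+\eps J(\cD u)=f,\qquad Bu+\eps J(\cB u)=g\ \text{ on }x_d=0,
\end{equation}
where $\cD(x,\theta)$ and $\cB(x',\theta)$ are real matrices. All estimates are uniform in $\delta$, and $\delta=0$ is the
problem without smoothing.

\subsection{The main linear estimate}\label{secL2}

In this section constants do not depend on $\gamma$. Let $s_0$ be the least integer above $\frac{d+3}2$. We use
Lemma~\ref{comm} repeatedly. It says that in a product containing one factor $\Lambda$, together with scalar
multipliers of order zero and entries of $\eps\cD$ or $\eps\cB$, the order of the factors matters only up to a bounded
operator.

\begin{prop}\label{propL2}
There is $r_0\in(0,1]$ with the following property. For every $K$ there are $\gamma_0$ and $C$ such that, if
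\begin{equation}\label{hypK}
\sup_{x_d}\|\cD(x_d)\|_{H^{s_0}}+\|\cB\|_{H^{s_0}}+\|\eps\partial_d\cD\|_{L^\infty}\le K,\qquad
\|\eps\cB\|_{L^\infty}\le r_0,
\end{equation}
and $\gamma\ge\gamma_0$, then every solution $u\in\cX^1$ of \eqref{lin}, real or complex, satisfies
\begin{equation}\label{L2}
\gamma^{1/2}|u|_0+\la u\ra_0\le C\big(\gamma^{-3/2}|\Lambda f|_0+\gamma^{-1}\la\Lambda g\ra_0\big).
\end{equation}
The constants depend on $D_0$ only through a bound on its norm.
\end{prop}

\begin{proof}
Put $\bfD=D_0+\eps J\cD$ and $\bfB=\eps J\cB$, so that
\[
(\partial_d-\cA)u=f-\bfD u,\qquad(B+\bfB)u|_{x_d=0}=g.
\]
Below, $C$ may depend on $K$, while $c$ and $C_*$ do not. We assume that the right side of \eqref{L2} is finite.

\textbf{1.) Reduction to the trace.} By \eqref{K2} and Plancherel's theorem, absorbing $\bfD u$ for large $\gamma$,
\[
\gamma^{1/2}|u|_0\le C\big(\gamma^{-3/2}|\Lambda f|_0+\la u\ra_0\big).
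\]
It is thus enough to prove
\begin{equation}\label{goal}
\gamma\la u\ra_0\le CR,\qquad R:=\gamma^{-1/2}\big(|\Lambda f|_0+|u|_0\big)+\la\Lambda g\ra_0+\la u\ra_0,
\end{equation}
since the terms of $R$ containing $u$ are then absorbed for large $\gamma$.

Take a finite smooth partition of unity on $\Sigma$, extended homogeneously of degree zero. One member vanishes near
$\Upsilon_0$. Each of the others is supported in a small neighborhood of a point of $\Upsilon_0$, on which
Lemma~\ref{diag} and \eqref{imag} below hold. These neighborhoods depend only on the $A_j$ and $B$. We show that
$\gamma\la\chi u\ra_0\le CR$ for each member $\chi$. In interior equations, $\equiv$ means equality up to a term whose norm
$|\cdot|_0$ is at most $C(|\Lambda f|_0+|u|_0)$.

\textbf{2.) Frequencies away from $\Upsilon_0$.} Suppose that $\chi$ vanishes near $\Upsilon_0$, and let $w=\Lambda\chi u$.
By Lemma~\ref{comm},
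\begin{equation}\label{loc}
(\partial_d-\cA)w\equiv-\bfD w,\qquad\la(B+\bfB)w\ra_0\le CR.
\end{equation}
Estimate \eqref{K1} holds uniformly on the support of $\chi$. Hence
\[
\gamma^{1/2}|w|_0+\la w\ra_0\le C\gamma^{-1/2}|w|_0+C_*r_0\la w\ra_0+CR.
\]
For small $r_0$ and large $\gamma$ we obtain $\gamma\la\chi u\ra_0\le\la w\ra_0\le CR$.

\textbf{3.) Outgoing modes near $\Upsilon_0$.} Now let $\chi$ be supported near $\uzeta\in\Upsilon_0$. Locally defined
symbols are extended, without change near the support of $\chi$, by means of a homogeneous cutoff $\tilde\chi$. For
outgoing $j$ we extend $i\omega_j$ as $\tilde\chi\,i\omega_j+(1-\tilde\chi)\Lambda$, so that $\re(i\omega_j)\ge c\gamma$ everywhere.

The functions $u_l:=\chi\Pi_lu$ have sum $\chi u$ and satisfy $(\partial_d-i\omega_l)u_l=\chi\Pi_l(f-\bfD u)$. Fix an outgoing
index $j$. Commuting $\Lambda\chi$ with $\bfD$ gives
\[
(\partial_d-i\omega_j)\Lambda u_j\equiv-\sum_l\Pi_j\bfD\Lambda u_l .
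\]
For $l\ne j$, the symbol $h_l:=\Lambda/(i\omega_l-i\omega_j)$ has order zero. The commutator $[\partial_d-i\omega_j,\bfD]$ is
bounded, by \eqref{hypK} and Lemma~\ref{comm}. Therefore
\[
(\partial_d-i\omega_j)\Pi_j\bfD h_lu_l\equiv\Pi_j\bfD h_l(i\omega_l-i\omega_j)u_l=\Pi_j\bfD\Lambda u_l .
\]
Adding these relations, we see that $w:=\Lambda u_j+\sum_{l\ne j}\Pi_j\bfD h_lu_l$ satisfies
\[
(\partial_d-i\omega_j)w\equiv-\Pi_j\bfD\Lambda u_j\equiv-\Pi_j\bfD w.
\]
The outgoing case of \eqref{K3} gives $\gamma^{1/2}|w|_0+\la w\ra_0\le C\gamma^{-1/2}|w|_0+CR$. Since
$\la w-\Lambda u_j\ra_0\le C\la u\ra_0$, we conclude that for large $\gamma$
\begin{equation}\label{out}
\la\Lambda u_j\ra_0\le CR\quad\text{for every outgoing }j.
\end{equation}

\textbf{4.) The Lopatinskii determinant.} Choose a real $(N-p)\times N$ matrix $\ell_0$ with kernel $\E^s(\uzeta)$, and
let $\ell(\zeta):=\ell_0\sum_{j\ {\rm outgoing}}\Pi_j(\zeta)$. Near $\uzeta$ its kernel is $\E^s(\zeta)$. For a $p\times N$ matrix
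$Y$, expand
\[
\det\begin{pmatrix}B+Y\\ \ell(\zeta)\end{pmatrix}=\Delta_0(\zeta)+\sum_{\alpha\ne0}Y^\alpha\Delta_\alpha(\zeta)
\]
as a polynomial in the entries of $Y$. Near $\uzeta$, all coefficients are analytic, homogeneous of degree zero, and
real for $\gamma=0$. The function $\Delta_0$ is a nonvanishing multiple of $\det(BE_1,\dots,BE_p)$. So $\Delta_0(\uzeta)=0$, and
$|\Delta_0|\ge c\gamma$ on $\Sigma$ near $\uzeta$ by \eqref{WR}. It follows that
$\partial_\gamma\Delta_0(\uzeta)=-i\partial_\tau\Delta_0(\uzeta)$ is nonzero and imaginary. After changing the sign of a row of
$\ell_0$ if necessary, we have in a conic neighborhood of $\uzeta$
\begin{equation}\label{imag}
\im(\Lambda\Delta_0)\ge c\gamma,\qquad|\im(\Lambda\Delta_\alpha)|\le C_*\gamma.
\end{equation}

\textbf{5.) Cramer's rule.} Let $z=\chi u|_{x_d=0}$. The boundary estimate in \eqref{loc} holds for this $\chi$ too.
Together with \eqref{out} it gives
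\[
\la\bfM\Lambda z\ra_0\le CR,\qquad\bfM:=\begin{pmatrix}B+\bfB\\ \ell\end{pmatrix}.
\]
Apply the adjugate matrix of $\bfM$, with the factors in each product taken in any fixed order. It is a bounded
operator, and Lemma~\ref{comm} yields
\[
\Big\la\Lambda\Delta_0z+\sum_{\alpha\ne0}\bfB^\alpha\Lambda\Delta_\alpha z\Big\ra_0\le CR.
\]
Take the imaginary part of the weighted scalar product with $z$. By \eqref{imag}, the first term contributes at least
$c\gamma\la z\ra_0^2$. In the others, write $\Delta_\alpha=\re\Delta_\alpha+i\,\im\Delta_\alpha$.

Because $\cB$ is real, $\bfB^\alpha\Lambda\,\re\Delta_\alpha$ is a product of self-adjoint factors. Its adjoint is the same
product in reverse order, so it differs from its adjoint by a bounded operator. It thus contributes at most
$C\la z\ra_0^2$ in absolute value. By \eqref{imag}, the terms $\bfB^\alpha\Lambda\,\im\Delta_\alpha$ contribute at most
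$C_*r_0\gamma\la z\ra_0^2$. Hence
\[
(c-C_*r_0)\gamma\la z\ra_0^2\le CR\la z\ra_0+C\la z\ra_0^2\le CR\la z\ra_0 .
\]
For small $r_0$ this gives $\gamma\la z\ra_0\le CR$, and \eqref{goal} follows. The conditions placed on $r_0$ do not
involve $K$.
\end{proof}

\begin{cor}\label{causal}
Assume \eqref{hypK} for some $K$, and let $\delta=0$. Suppose that, for some $\gamma$, $u\in\cX^1$ solves \eqref{lin} and
$|f|_1+\la g\ra_1<\infty$. If $u$ vanishes for sufficiently negative $t$, and $f,g$ vanish in $t<t_0$, then $u$ vanishes in
$t<t_0$.
\end{cor}

\begin{proof}
The same norms are finite for all larger $\gamma$. As $\gamma\to\infty$, the right side of \eqref{L2} is $O(e^{-\gamma t_0})$,
and the left side is at least $\gamma^{1/2}e^{-\gamma t_0}\|u\|_{L^2(t<t_0)}$.
\end{proof}

\subsection{Higher derivatives}\label{secHs}

We now fix $\gamma$, larger than $\gamma_0$ for $K=1$ and large enough for section~\ref{profiles}. The splitting of
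frequencies in the next proof is the one behind the extended calculus of \cite{W1,CGW1}.

\begin{lem}\label{embed}
For $s\ge1$, $|u|_{E^{s-1}}\le C\|u\|_{\cX^s}$, and $u\in\cX^s$ is a continuous function of $x_d$ for $\la\cdot\ra_{s-1}$.
\end{lem}

\begin{proof}
Fix $(\xi',k)$, and let $w=\hat u(\cdot,\xi',k)$ and $h=w'-\cA(\zeta)w$. If $|k|/\eps\ge C_0(\gamma+|\xi'|)$ with $C_0$ large,
then $\zeta/|\zeta|$ is close to one of the points $\pm\beta\in\cH$. Lemma~\ref{diag} and \eqref{K3} then give
$\sup|w|\le C(\|h\|+|w(0)|)$. Otherwise $\Lambda\le C(1+|\xi'|)$, and
\[
\sup|w|^2\le2\|w\|\,\|w'\|\le C(1+|\xi'|)\|w\|^2+\|h\|^2.
\]
Multiply the bound for $\sup|w|^2$ by $(1+|\xi'|+|k|)^{2s-2}$ and integrate. Continuity follows by dominated
convergence.
\end{proof}

\begin{prop}\label{propHs}
For $s\ge d+4$ there are $r_1>0$ and $C$ with the following property. If $\cD$, $\cB$ vanish in $t>T+1$ and
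\begin{equation}\label{hyps}
|\cD|_{E^s}+\la\cB\ra_{s+1}+\|\eps\partial_d\cD\|_{L^\infty}\le r_1,
\end{equation}
then every solution $u\in\cX^{s+1}$ of \eqref{lin} satisfies
\[
\|u\|_{\cX^s}\le C\big(|\Lambda f|_s+\la\Lambda g\ra_s\big).
\]
\end{prop}

\begin{proof}
For small $r_1$, \eqref{hypK} holds with $K=1$. Apply \eqref{L2} to $Z^\alpha u$, $|\alpha|\le s$. The new interior source
is $-\eps J[Z^\alpha,\cD]u$. By \eqref{Lam}, its contribution is at most $C|[Z^\alpha,\cD]u|_1$. This involves only products
\[
Z^{\alpha'}\cD\,Z^{\alpha''}u,\qquad|\alpha'|+|\alpha''|\le s+1,\quad|\alpha''|\le s.
\]
Since $s\ge d+4$, either $|\alpha'|<s-\frac{d+1}2$ or $|\alpha''|<s-1-\frac{d+1}2$. Estimate the corresponding factor in
$L^\infty$ by Sobolev's inequality, and the other in $L^2$. Each product is then bounded by
\[
C|\cD|_{E^s}|u|_{E^{s-1}}\le Cr_1\|u\|_{\cX^s}.
\]
In the same way $\la[Z^\alpha,\cB]u\ra_1\le Cr_1\la u\ra_s$ and $|\bL_\eps u|_{s-1}\le|f|_{s-1}+Cr_1\|u\|_{\cX^s}$. For small
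$r_1$ all these terms are absorbed.
\end{proof}

\subsection{Existence and uniqueness}

We need to solve only one linear problem, and it has constant coefficients.

\begin{lem}\label{solver}
Let $s\ge1$. If $|\Lambda f|_s+\la\Lambda g\ra_s<\infty$, the problem $\bL_\eps u=f$, $Bu|_{x_d=0}=g$ has a unique solution
$u=S(f,g)\in\cX^s$, and $\|u\|_{\cX^s}\le C(|\Lambda f|_s+\la\Lambda g\ra_s)$. Real data give a real solution, and data
vanishing in $t<t_0$ give a solution vanishing there.
\end{lem}

\begin{proof}
For $\lambda\in[0,1]$ and $\zeta$ with $\gamma\ge\gamma_0$, consider the map
\[
w\mapsto\big(w'-\cA(\zeta)w+\lambda D_0w,\ Bw(0)\big),\qquad H^1(\R_+)\to L^2(\R_+)\times\C^p.
\]
Use \eqref{L2} with $\cD=0$, $\cB=0$, and $\lambda D_0$ in place of $D_0$. Apply it to $w(x_d)\varphi(x',\theta)$, and let
$\hat\varphi$ concentrate at one frequency. This bounds $\|w\|+|w(0)|$ by $C\Lambda$ times the norm of the image of $w$,
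uniformly in $\lambda$. The equation then bounds $\|w'\|$, with one more factor $\Lambda$.

The map is invertible for $\lambda=0$, because $B$ is an isomorphism from $\E^s(\zeta)$ to $\C^p$. By the method of
continuity it is invertible for $\lambda=1$. Its inverse, used as a multiplier, defines $S$, and Plancherel's theorem
gives the estimate. Reality follows from uniqueness. The inverse is holomorphic in $\tau-i\gamma$ and polynomially bounded
in the half-plane $\gamma>\gamma_0$, so the support property follows from the Paley--Wiener theorem.
\end{proof}

\begin{theo}\label{thexact}
If $\fg$ is small, then for every $\eps\in(0,1]$ the system \eqref{glob} has a real solution that vanishes in $t<0$ and
satisfies $\|U\|_{\cX^{a+1}}\le C\fg$. Its restriction to $\Omega_T$ is the only solution of \eqref{sing} in $E^{a-1}_T$.
\end{theo}

\begin{proof}
\textbf{1.) Regularization.} Fix $\eps$. For $\delta\in(0,1]$ let $\rho=\kappa(t)\rho_1(\delta y,\delta x_d,\delta\theta)$, where
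$\rho_1\in C_c^\infty$ equals $1$ near the origin. On the real space $\cX^{a+1}$ define
\[
\cT(U):=S\big(-\eps J(\rho Q_\eps(U)),\ \eps J(G-\rho q_\eps(U))\big).
\]
A bounded subset of $\cX^{a+1}$ is bounded in $H^1\cap L^\infty$ near the compact support of $\rho$, and so are the traces of
its elements. By Rellich's theorem, $U\mapsto(\rho Q_\eps(U),\rho q_\eps(U)|_{x_d=0})$ is continuous and compact with values
in $L^2\times L^2$. The multiplier $J$ gains any number of tangential derivatives, and it preserves real functions because its
symbol is real and even. So $\cT$ is continuous and compact on $\cX^{a+1}$, and its values lie in every $\cX^s$.

\textbf{2.) The a priori estimate.} We claim that there are $r>0$ and $C$, independent of $\eps$ and $\delta$, such that
\begin{equation}\label{apriori}
U=\lambda\cT(U),\quad0\le\lambda\le1,\quad\|U\|_{\cX^{a+1}}\le r\quad\Longrightarrow\quad\|U\|_{\cX^{a+1}}\le C\fg.
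\end{equation}
Write $n=\|U\|_{\cX^{a+1}}\le1$. The function $U$ lies in every $\cX^s$ and satisfies
\begin{equation}\label{reg}
\bL_\eps U+\eps\lambda J(\rho Q_\eps(U))=0,\qquad BU+\eps\lambda J(\rho q_\eps(U))=\eps\lambda JG .
\end{equation}
Lemma~\ref{embed} gives $|U|_{E^a}\le Cn$. The interior equation then gives
\begin{equation}\label{normal}
\sup_{x_d}\la\eps\partial_dU\ra_{a-1}\le Cn.
\end{equation}
Each first derivative $ZU$ solves \eqref{lin} with
\begin{gather*}
\cD=\lambda\rho\,Q_\eps'(U),\qquad\cB=\lambda\rho\,q_\eps'(U),\\
f=-\eps\lambda J\big((Z\rho)Q_\eps(U)\big),\qquad g=\eps\lambda J\big(ZG-(Z\rho)q_\eps(U)\big).
\end{gather*}
The function $U$ itself solves \eqref{lin} with $f=0$ and $g=\eps\lambda JG$, when $Q'_\eps(U)$ is replaced by
$\int_0^1Q'_\eps(\vartheta U)\,d\vartheta$ and likewise for $q'_\eps(U)$. In both cases the left side of \eqref{hyps}, with $s=a$,
is at most $Cn$. By \eqref{Lam},
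\[
|\Lambda f|_a+\la\Lambda g\ra_a\le C(\la G\ra_{a+2}+n^2).
\]
If $r$ is small, Proposition~\ref{propHs} applies and yields
\[
n\le C\Big(\|U\|_{\cX^a}+\sum_Z\|ZU\|_{\cX^a}\Big)\le C(\fg+n^2).
\]
Reducing $r$ again, we obtain \eqref{apriori}.

\textbf{3.) Existence.} Take $\fg$ so small that $C\fg<r$. Apply Schauder's theorem to $\cT$ followed by the radial
retraction onto the closed ball of radius $r$. The fixed point satisfies $U=\lambda\cT(U)$ for some $\lambda\in(0,1]$, and it lies
on the sphere if $\lambda<1$. This is excluded by \eqref{apriori}. We thus have a solution $U^\delta$ of \eqref{reg} with
$\lambda=1$ and $\|U^\delta\|_{\cX^{a+1}}\le C\fg$.

Along a sequence $\delta\to0$, $U^\delta$ converges weakly in $\cX^{a+1}$ to some $U$. The functions and their traces
converge locally in $L^2$. So $\rho Q_\eps(U^\delta)$ and $\rho q_\eps(U^\delta)$ converge weakly to $\kappa Q_\eps(U)$ and
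$\kappa q_\eps(U)$ in the weighted $L^2$ spaces. Since $J$ is self-adjoint and tends strongly to the identity, $U$ solves
\eqref{glob}. It satisfies $\|U\|_{\cX^{a+1}}\le C\fg$, and hence \eqref{normal} with $n\le C\fg$.

The nonlinear terms and $G$ vanish in $t<-1$, so $U$ does too, by Lemma~\ref{solver}. As in step 2, $U$ solves \eqref{lin}
with $\delta=0$, $f=0$ and $g=\eps G$. Corollary~\ref{causal} now shows that $U=0$ in $t<0$. In particular $U$ solves
\eqref{sing} on $\Omega_T$.

\textbf{4.) Uniqueness.} Let $U+W\in E^{a-1}_T$ be another solution of \eqref{sing}. Let $t_0\in[0,T]$ be the largest time
such that $W=0$ in $t<t_0$, and suppose $t_0<T$. Since $\partial_tW$ is bounded, $W=O(h)$ uniformly in $t\le t_0+3h$, for
small $h>0$. For $i=1,2$ choose a smooth cutoff $\kappa_i(t)$ with values in $[0,1]$, equal to $1$ for $t\le t_0+ih$ and to $0$
for $t\ge t_0+(i+1)h$. Then $\kappa_1W$ solves \eqref{lin} with $\delta=0$, $f=\kappa_1'A_0W$, $g=0$, and
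\[
\cD=\kappa_2\int_0^1Q'_\eps(U+\vartheta W)\,d\vartheta,\qquad\cB=\kappa_2\int_0^1q'_\eps(U+\vartheta W)\,d\vartheta.
\]
The first condition in \eqref{hypK} holds for some $K$, since \eqref{sing} bounds the normal derivatives. The second holds
when $\fg$ and $h$ are small. Corollary~\ref{causal} gives $W=0$ in $t<t_0+h$, a contradiction.
\end{proof}

\section{Error analysis}\label{error}

\subsection{A damped corrector}

For functions of $(x,\theta,\xi_d)$ we use the norms
\[
N_s(F):=\sum_{i=0}^s\Big(\int_0^\infty\sup_{\xi_d\ge0}\la\partial_d^iF(x_d,\xi_d)\ra_{s-i}^2\,dx_d\Big)^{1/2}.
\]
Clearly $N_{s-1}(\cP F)\le CN_s(F)$. If $F=w(x,\theta_m)$, then $N_s(F)\le C|w|_{\Gamma^s}$. Sobolev's inequality in $x_d$,
for each fixed $\xi_d$, gives
\begin{equation}\label{subst}
|[F]_\eps|_s+\sup_{x_d}\la[F]_\eps\ra_{s-1}\le CN_s(F).
\end{equation}

With $F$ as in \eqref{res1}, define
\[
\cY(x,\theta,\xi_d):=\sum_j\int_0^\infty\eps\,e^{-\eps r}P_jF(x,\theta-\omega_jr,\xi_d+r)\,dr,
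\]
the sum being over all modes, incoming and outgoing. In the notation of section~\ref{introerror}, $\cY$ stands for
$\eps\,\cU^2$.

\begin{prop}\label{damp}
We have $\cL\cY=\eps(\cY-F)$, and
\[
N_{a-2}(\cY)\le C\fg,\qquad N_{a-3}(\partial_\theta\cY)\le C\eps\fg.
\]
\end{prop}

\begin{proof}
\textbf{1.)} On $P_jF(x,\theta-\omega_jr,\xi_d+r)$ the operator $\cL$ acts as $\partial_r$. Integration by parts gives the
equation for $\cY$.

\textbf{2.)} For $l\ne m$ we have $\theta_l-\theta_m=(\omega_l-\omega_m)\xi_d$, so
\[
1+\xi_d^2\le C(1+\theta_l^2)(1+\theta_m^2).
\]
The profiles $(1+\theta^2)\partial^\alpha\sigma_m$ have weighted $L^2$ norm at most $C\fg$ for $|\alpha|\le a-1$. For
$|\alpha|\le(a-2)/2$ they are also bounded by $C\fg$ on the support of $\kappa$. Apply Leibniz' rule to $F_{\rm int}$ and
estimate the factor with fewer derivatives in $L^\infty$. This gives
\begin{equation}\label{layer}
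N_{a-2}\big((1+\xi_d^2)F_{\rm int}\big)\le C\fg^2.
\end{equation}
By Theorem~\ref{thprof}, then, $N_{a-2}(F)\le C\fg$. The norms $\la\cdot\ra_s$ are invariant under translation in $\theta$,
and $\eps e^{-\eps r}dr$ is a probability measure. Minkowski's inequality gives the first bound on $\cY$.

\textbf{3.)} By \eqref{layer}, the contribution of $F_{\rm int}$ to $N_{a-3}(\partial_\theta\cY)$ is at most
\[
C\fg^2\int_0^\infty\frac{\eps\,dr}{1+r^2}\le C\eps\fg.
\]
The contribution of $F_m$ contains only indices $j\ne m$, because $P_mF_m=0$. Its integrand is a function of
$\theta_m+(\omega_m-\omega_j)r$, on which $\partial_\theta=(\omega_m-\omega_j)^{-1}\partial_r$. After integration by parts, the $j$-th
term is
\[
\frac{\eps}{\omega_m-\omega_j}\,P_j\Big(\int_0^\infty\eps e^{-\eps r}F_m\big(x,\theta_m+(\omega_m-\omega_j)r\big)\,dr-F_m(x,\theta_m)\Big).
\]
Its norm $N_{a-3}$ is at most $C\eps\fg$.
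\end{proof}

\subsection{Proof of Theorem \ref{main}}

Part (a) follows from Theorem~\ref{thexact}, Lemma~\ref{embed} and Sobolev's inequality. The profiles in part (b) are
those of Theorem~\ref{thprof}. It remains to estimate the error. Let $s=a-4\ge d+4$, let $U$ be given by
Theorem~\ref{thexact}, and set
\[
V:=[\cU^0+\eps\,\cU^1+\eps\,\cY]_\eps .
\]

\textbf{1.) Size of $V$.} Theorem~\ref{thprof}, Proposition~\ref{damp} and \eqref{subst} give
\begin{equation}\label{sizeV}
|V|_{E^s}+\la V\ra_{s+1}\le C\fg,\qquad|V-\cU^0_\eps|_{E^s}+\la V-\cU^0_\eps\ra_{s+1}\le C\eps.
\end{equation}
By \eqref{fast}, \eqref{res1} and the equation for $\cY$,
\begin{equation}\label{eqV}
\bL_\eps V+\eps\kappa Q_0(\cU^0_\eps)=\eps[\cY+\cP\cY]_\eps .
\end{equation}
In particular $V\in\cX^{s+1}$ and $\sup_{x_d}\la\eps\partial_dV\ra_{s-1}\le C\fg$.

\textbf{2.) The residuals.} By \eqref{eqV} and \eqref{prof}(c),
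\begin{align*}
f&:=\bL_\eps V+\eps\kappa Q_\eps(V)=\eps[\cY+\cP\cY]_\eps+\eps\kappa\big(Q_\eps(V)-Q_0(\cU^0_\eps)\big),\\
g&:=BV+\eps\kappa q_\eps(V)-\eps G=\eps B[\cY]_\eps+\eps\kappa\big(q_\eps(V)-q_0(\cU^0_\eps)\big)\quad\text{on }x_d=0.
\end{align*}
For the terms containing $\cY$, use the first inequality in \eqref{Lam} and then \eqref{subst}. Their contribution to
$|\Lambda f|_s+\la\Lambda g\ra_s$ is at most
\[
C\big(\eps N_{s+2}(\cY)+N_{s+1}(\partial_\theta\cY)\big)\le C\eps,
\]
by Proposition~\ref{damp}. For the other terms, note that $(Q_\eps-Q_0)/\eps$ and $(q_\eps-q_0)/\eps$ are smooth in $(\eps,u)$
and vanish at $u=0$. So \eqref{sizeV} gives
\[
|\kappa(Q_\eps(V)-Q_0(\cU^0_\eps))|_{s+1}+\la\kappa(q_\eps(V)-q_0(\cU^0_\eps))\ra_{s+1}\le C\eps,
\]
and the second inequality in \eqref{Lam} applies. Altogether
\[
|\Lambda f|_s+\la\Lambda g\ra_s\le C\eps.
\]

\textbf{3.) Conclusion.} The difference $W=V-U\in\cX^{s+1}$ solves \eqref{lin} with $\delta=0$, these sources $f$ and $g$, and
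\[
\cD=\kappa\int_0^1Q_\eps'(U+\vartheta W)\,d\vartheta,\qquad\cB=\kappa\int_0^1q_\eps'(U+\vartheta W)\,d\vartheta.
\]
By step 1, Theorem~\ref{thexact} and \eqref{normal}, the left side of \eqref{hyps} is at most $C\fg$. For small $\fg$,
Proposition~\ref{propHs} and Lemma~\ref{embed} give $|W|_{E^{s-1}}\le C\eps$. With \eqref{sizeV} we obtain
\[
|U-\cU^0_\eps|_{E^{a-5}}\le C\eps.
\]
Both functions vanish in $t<0$, so the weight may be dropped on $\Omega_T$. Since $a-5>\frac{d+1}2$, the same bound holds in
$L^\infty(\Omega_T)$. Setting $\theta=\beta\cdot x'/\eps$ completes the proof.\qed

\appendix

\section{Estimates at fixed frequency}\label{appA}

\begin{proof}[Proof of Lemma \ref{diag}]
Let $\uzeta=(\underline\tau,\underline\eta)\in\cH$, and let $i\underline\omega$ be an eigenvalue of $\cA(\uzeta)$. Then
$(\underline\eta,\underline\omega)\ne0$, and near this point the characteristic polynomial of $\cA$ is a constant multiple of
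$\prod_k(\tau+\lambda_k(\eta,\omega))^{\nu_k}$. Exactly one of the functions $\tau+\lambda_k$ vanishes there, and the eigenspace
has dimension $\nu_k$. As $\cA(\uzeta)$ is diagonalizable, the algebraic multiplicity is also $\nu_k$. This forces
$\partial_\omega\lambda_k(\underline\eta,\underline\omega)\ne0$.

The implicit function theorem gives an analytic root $\omega_j(\zeta)$, real for real $\zeta$, with
$\partial_\tau\omega_j=-1/\partial_\omega\lambda_k\ne0$. For real $\zeta$ its eigenspace still has dimension $\nu_k$. So
$\cA=\sum_ji\omega_j\Pi_j$, with $\Pi_j$ the Riesz projectors, first for real $\zeta$ and then for complex $\zeta$ by analytic
continuation. The $\Pi_j$ are real at real points because $i\cA$ is a real matrix with real spectrum there. Finally, near
$\uzeta$ we have $\re(i\omega_j)=\gamma\,\partial_\tau\omega_j(\tau,\eta)+O(\gamma^2)$, which gives the remaining assertions.
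\end{proof}

Let $w\in H^1(\R_+)$ satisfy $w'-\mu w=h$, where $\mu\in\C$ and $|\re\mu|\ge c\gamma>0$. Then
\begin{equation}\label{K3}
\gamma^{1/2}\|w\|+\sup|w|\le C\big(\gamma^{-1/2}\|h\|+|w(0)|\big),
\end{equation}
and \emph{the term $|w(0)|$ can be omitted in the outgoing case $\re\mu\ge c\gamma$}. This follows from Duhamel's formula,
integrating from $0$ when $\re\mu<0$ and from $+\infty$ when $\re\mu>0$.

Use \eqref{K3} and Lemma~\ref{diag} near $\Upsilon_0$, and \eqref{K1} elsewhere. Since $\Sigma$ is compact, we obtain
\begin{equation}\label{K2}
\gamma^{1/2}\|w\|\le C\big(\gamma^{-1/2}\|w'-\cA(\zeta)w\|+|w(0)|\big)
\end{equation}
for all $w\in H^1(\R_+;\C^N)$ and all $\zeta\in\Xi$ with $\gamma>0$.

\section{Commutators with singular multipliers}

A scalar multiplier $m$ has \emph{order zero} if $|m|+\Lambda|\nabla_{\tau,\eta,k}m|\le C$, uniformly in $\gamma\ge1$ and $\delta$.
Smooth functions on $\Xi$ that are homogeneous of degree zero have this property. So does $J$, since
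$\Lambda|\nabla J|\le2\delta(\Lambda^2+k^2)J\le1$. If $m$ has order zero, then $\Lambda m$ is a Lipschitz function of $(\tau,\eta,k)$.

\begin{lem}\label{comm}
Consider a finite product of scalar operators on $b\Omega$. Suppose that one factor is $\Lambda$, and that each of the others
is either a multiplier of order zero or multiplication by $\eps\varphi$ for some function $\varphi$ with
$\|\varphi\|_{H^{s_0}}\le K$. Then permuting the factors changes the product by an operator that is bounded for $\la\cdot\ra_0$,
uniformly in $\eps$, $\delta$ and $\gamma$.
\end{lem}

\begin{proof}
Let $m$ be Lipschitz in $(\tau,\eta,k)$. As a function of $\varpi=(\xi',k)$ it has Lipschitz constant at most $C/\eps$. With
$\mathcal F\varphi$ the unweighted Fourier transform of $\varphi$,
\[
\big|\widehat{[m,\eps\varphi]u}(\varpi)\big|\le C\int|\varpi-\varpi'|\,|\mathcal F\varphi(\varpi-\varpi')|\,|\hat u(\varpi')|\,d\varpi'.
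\]
Since $s_0>\frac{d+1}2+1$, we have $\int|\varpi|\,|\mathcal F\varphi|\,d\varpi\le CK$. Young's inequality shows that
$[m,\eps\varphi]$ has norm at most $CK$.

All factors other than $\Lambda$ are bounded. So $\Lambda$ can be moved to any position in the product with a bounded error.
Two multipliers commute, and so do two functions. To exchange a multiplier $m$ of order zero with a neighboring factor
$\eps\varphi$, first move $\Lambda$ next to $m$, and then use the bound on $[\Lambda m,\eps\varphi]$.
\end{proof}

\end{document}
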